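\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tF}{\widetilde F}
\newcommand{\tS}{\widetilde S}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\Fl}{Fl}

\title[Rank tables and the Lorentzian property]{Rank tables and the Lorentzian property of affine Stanley symmetric functions}
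\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Zhang, and Zhang showed that dual $k$-Schur polynomials, cylindric skew Schur polynomials, and affine Stanley symmetric polynomials have M-convex supports, and proposed the Lorentzian property as a strengthening. We prove that the normalization of every affine Stanley symmetric polynomial is Lorentzian. In particular, weak Kostka numbers and quantum Kostka numbers are log-concave along root directions. In the proof, a weak tableau is encoded by a bounded table that, like Konvalinka's residue tables, is filled in from left to right. This expresses the polynomial as a trace, and the trace as an integral over a smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

In 2020, Br\"and\'en and Huh \cite{BH} introduced \emph{Lorentzian polynomials}, whose coefficients satisfy the same inequalities as mixed volumes. Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS} then proved that every Schur polynomial becomes Lorentzian under the \emph{normalization}
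$$\Nor\Big(\sum_\alpha a_\alpha x^\alpha\Big) = \sum_\alpha a_\alpha \frac{x^\alpha}{\alpha!},$$
and deduced that Kostka numbers are log-concave along root directions.

\medskip

In the theory of $k$-Schur functions, the role of Kostka numbers is played by the weak Kostka numbers $K^{(k)}_{\lambda\mu}$. Their generating functions are the \emph{dual $k$-Schur functions} of Lapointe and Morse \cite{LM}, which represent the Schubert classes in the cohomology of the affine Grassmannian \cite{Lam08}. These, as well as Postnikov's cylindric skew Schur functions \cite{Pos}, are special cases of Lam's \emph{affine Stanley symmetric functions} $\tF_w$ \cite{Lam06}. Wang, Zhang, and Zhang \cite{WZZ} proved that all these polynomials have M-convex supports, which is one of the two conditions in the definition of a Lorentzian polynomial, and they proposed the full Lorentzian property as the next step. We settle this problem.

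\begin{theorem} \label{main}
For every affine permutation $w \in \tS_n$ and every $m \geq 1$, the polynomial $\Nor(\tF_w(x_1,\ldots,x_m))$ is Lorentzian. In particular, this holds for all dual $k$-Schur polynomials and all cylindric skew Schur polynomials.
\end{theorem}

The argument of \cite{HMMS} does not carry over. It shows that if $f$ is the class of an irreducible variety, then the normalization of the \emph{reflected} polynomial $x^\gamma f(1/x_1,\ldots,1/x_m)$ is Lorentzian. Schur polynomials are closed under reflection, but we know of no such symmetry for $\tF_w$. Geometric interpretations of $\tF_w$ itself, such as those in \cite{Lam08,KLS}, therefore concern the wrong polynomial. What is needed is a variety whose class is the reflection of $\tF_w$.

\medskip

We find it by using tables that resemble those of Konvalinka \cite{Kon}. He showed that the weak Pieri rule does not need the core of a $k$-bounded partition. It is enough to know the \emph{residue table} (introduced with Fishel in \cite{FK}), whose entries are bounded, and in which each column is computed from the previous column and one number read off from the partition. We encode a whole tableau instead of a single strip. The resulting \emph{rank table} has the same two features, so that counting tableaux amounts to taking the trace of a product of matrices from a fixed finite list. The reflection can then be carried out on one matrix at a time.

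\medskip

Two examples show what the theorem says and what the matrices look like.

\begin{example} \label{ex1}
For $k = 2$ and $\lambda = 211$, the dual $k$-Schur function is $f = m_{211} + 2m_{1111} = s_{211} - s_{1111}$ (see Example \ref{ex211}), which is not Schur positive. In four variables, the Hessian of $\partial^2 \Nor(f)/\partial x_3\partial x_4$ is
$$\begin{pmatrix} 1&2&1&1\\ 2&1&1&1\\ 1&1&0&0\\ 1&1&0&0\end{pmatrix}.$$
Its eigenvalues are $4,0,-1,-1$. Only one is positive, as Theorem \ref{main} requires.
\end{example}

\begin{example} \label{ex2}
For $m = 2$, the list of matrices is
$$M_0 = \begin{pmatrix} 1 & x_1 \\ 0 & 0\end{pmatrix}, \qquad M_1 = \begin{pmatrix} x_2 & 0 \\ 1 & x_1\end{pmatrix}, \qquad M_2 = \begin{pmatrix} x_1x_2 & 0 \\ 0 & x_1x_2\end{pmatrix}.$$
Take $k = 3$ and $\lambda = 31$, with columns of lengths $2,1,1$. By Corollary \ref{dual}, the dual $k$-Schur polynomial in two variables is $\tr(M_0M_1M_1M_2) = x_1^3x_2 + x_1^2x_2^2 + x_1x_2^3$.
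\end{example}

The paper is arranged as follows. Section \ref{prelim} collects definitions and the results we quote. In Section \ref{tables}, we define rank tables and state the trace formula. In Section \ref{reflect}, we rewrite the matrices as products of divided differences and compute the reflection. Theorem \ref{main} is proved in Section \ref{lorentz} and applied to Kostka numbers in Section \ref{application}. Section \ref{further} treats Schubert polynomials and lists open problems. Two technical proofs are postponed to Section \ref{proofs}.

\medskip

For a first reading, we suggest Definition \ref{defrank} with Example \ref{extable}, followed by Theorems \ref{trace} and \ref{reflection} and Section \ref{lorentz}.

\section{Affine permutations, weak tableaux, and Lorentzian polynomials} \label{prelim}

\subsection{Basic terminology}

Fix $n \geq 2$, put $k = n-1$, and write $[m] = \{1,\ldots,m\}$. For a bijection $t \colon \Z \to \Z$ with $t(j+n) = t(j)+n$, the \emph{code} and the \emph{length} are
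$$c_j(t) = |\{j' > j \colon t(j') < t(j)\}|, \qquad \ell(t) = c_1(t) + \cdots + c_n(t).$$
The \emph{affine symmetric group} $\tS_n$ consists of those $t$ for which $\sum_{j=1}^n (t(j)-j) = 0$. It is a Coxeter group with generators $s_j$, $j \in \Z/n\Z$, and length function $\ell$. By \cite{BB}, the map $w \mapsto (c_1(w),\ldots,c_n(w))$ is a bijection from $\tS_n$ to the set of vectors in $\N^n$ with at least one zero entry, and $w(j) < w(j+1)$ if and only if $c_j(w) \leq c_{j+1}(w)$. We call $w$ \emph{Grassmannian} if $w(1) < \cdots < w(n)$. We also use $s_j$ and $\ell$ in finite symmetric groups. Products of permutations are compositions.

\subsection{Affine Stanley symmetric functions}

For a proper subset $A$ of $\Z/n\Z$, let $d_A$ be the product of the $s_j$, $j \in A$, with $s_{j+1}$ to the left of $s_j$ whenever both occur. Define
$$\tF_w(x_1,\ldots,x_m) = \sum x_1^{|A_1|}\cdots x_m^{|A_m|},$$
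where the sum is over factorizations $w = d_{A_1}\cdots d_{A_m}$ with $|A_1| + \cdots + |A_m| = \ell(w)$. The following facts are from \cite{Lam06}; see also \cite{LM,Lam08}.
\begin{itemize}
\item[(L1)] The polynomial $\tF_w$ is symmetric.
\item[(L2)] The symmetric function $\tF_w$ equals $m_\lambda$ plus terms lower in the dominance order, where $\lambda'$ is the decreasing rearrangement of the code of $w^{-1}$.
\item[(L3)] The functions $\tF_w$ with $w$ Grassmannian are precisely the dual $k$-Schur functions $\tF^{(k)}_\lambda = \sum_\mu K^{(k)}_{\lambda\mu} m_\mu$, where $\lambda$ is a $k$-bounded partition. The leading term of $\tF^{(k)}_\lambda$ is $m_\lambda$.
\item[(L4)] Every cylindric skew Schur function is of the form $\tF_w$.
\end{itemize}

The number $K^{(k)}_{\lambda\mu}$ counts chains from $\emptyset$ to $\lambda$ whose steps are weak horizontal strips of sizes $\mu_1,\mu_2,\ldots$. These strips can be recognized as follows. If the $k$-bounded partition $\nu$ has $m_j$ parts equal to $j$, its residue table is given by
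$$R_{ii} = m_i \bmod (k+1-i), \qquad R_{ij} = (R_{i,j-1} + m_j) \bmod (k+1-j) \quad (i < j \leq k).$$
By \cite[Theorem 5.4]{Kon}, adding one cell to each column of $\nu$ indexed by $S \subseteq [k]$ produces a weak horizontal strip if and only if
\begin{equation} \label{strip}
R_{i,j-1} > 0 \quad \text{whenever } i < j,\ i \notin S,\ j \in S.
\end{equation}

\begin{example} \label{ex211}
For $k = 2$, the sets $\{1\}$ and $\{1,2\}$ are always allowed, and $\{2\}$ is allowed when $m_1$ is odd. We can reach $211$ one cell at a time by using the columns in the order $1,2,1,1$ or $1,1,1,2$. The only chain of weight $211$ is $\{1,2\},\{1\},\{1\}$. Hence $\tF^{(2)}_{211} = m_{211} + 2m_{1111}$.
\end{example}

\subsection{Lorentzian polynomials}

A subset of $\N^m$ is \emph{M-convex} if, for any two of its elements $\alpha,\beta$ and any $i$ with $\alpha_i > \beta_i$, it contains $\alpha - e_i + e_j$ for some $j$ with $\alpha_j < \beta_j$. A homogeneous polynomial of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form with at most one positive eigenvalue. The zero polynomial is included. We need three facts from \cite{BH}.
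\begin{itemize}
\item[(B1)] Partial derivatives and nonnegative multiples of Lorentzian polynomials are Lorentzian.
\item[(B2)] If $h_1,\ldots,h_m$ are nef divisor classes on an irreducible projective variety of dimension $d$, then $\int (x_1h_1 + \cdots + x_mh_m)^d$ is Lorentzian \cite[Theorem 4.6]{BH}.
\item[(B3)] If $\Nor(\sum a_\alpha x^\alpha)$ is Lorentzian, then $a_\alpha^2 \geq a_{\alpha+e_i-e_j}\,a_{\alpha-e_i+e_j}$ \cite[Proposition 4.4]{BH}.
\end{itemize}

\subsection{Double Schubert polynomials}

For $\sigma \in S_m$, let $1 \times \sigma \in S_{m+1}$ be the word $1,\sigma(1)+1,\ldots,\sigma(m)+1$. For $I = \{i_1 < \cdots < i_h\} \subseteq [m]$, let $s_I = s_{i_1}\cdots s_{i_h} \in S_{m+1}$. We use three standard properties of double Schubert polynomials \cite{Mac,FoKi}. Here $\tau \in S_{m+1}$, and the second alphabet of $\Sch_\tau$ is $y_0,y_1,\ldots,y_m$.
\begin{itemize}
\item[(S1)] Removing the first column of a pipe dream gives
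$$\Sch_\tau(x;y_0,\ldots,y_m) = \sum \Sch_\sigma(x;y_1,\ldots,y_m) \prod_{i \in I}(x_i - y_0),$$
summed over $\sigma \in S_m$ and $I \subseteq [m]$ with $\tau = (1\times\sigma)s_I$ and $\ell(\tau) = \ell(\sigma) + |I|$.
\item[(S2)] If $\ell(s_j\tau) < \ell(\tau)$, then $\Sch_{s_j\tau} = \Delta_j \Sch_\tau$, where $\Delta_j G = (G - G|_{y_{j-1} \leftrightarrow y_j})/(y_j - y_{j-1})$.
\item[(S3)] For $\sigma,\pi \in S_m$, the value $\Sch_\sigma(x;x_{\pi(1)},\ldots,x_{\pi(m)})$ is zero unless $\sigma \leq \pi^{-1}$ in the Bruhat order, and it is nonzero for $\sigma = \pi^{-1}$.
\end{itemize}

\section{Rank tables and the trace formula} \label{tables}

We first draw a factorization as a periodic pipe dream, in the manner of \cite{BerBil,FoKi,Sni}. Consider a strip with rows $1,\ldots,m$, numbered from the bottom, and columns indexed by $\Z$. A \emph{tiling} is a sequence $(A_1,\ldots,A_m)$ of subsets of $\Z/n\Z$, and its \emph{weight} is $\prod_i x_i^{|A_i|}$. The cell $(i,j)$ is a \emph{cross} if $j \bmod n \in A_i$, and an \emph{elbow} otherwise. A cross joins the left edge of the cell to the right edge and the bottom to the top. An elbow joins left to top and bottom to right.

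\medskip

Suppose that every row contains an elbow. Then every pipe starts at the bottom of some column, whose index we call the \emph{label} of the pipe, and ends at the top of some column. Let $t(j)$ be the label of the pipe that ends in column $j$. We call such a tiling \emph{reduced} if, at every cross, the pipe coming from the left has a smaller label than the pipe coming from below.

\begin{lemma} \label{tilings}
The polynomial $\tF_w(x_1,\ldots,x_m)$ is the total weight of the reduced tilings with $t(j) = w^{-1}(j-m)$ for all $j$.
\end{lemma}
\begin{proof}
Let $t_i(j)$ be the label on the top edge of the cell $(i,j)$, and let $t_0 = \id$. Then $t_i = t_{i-1}f_{A_i}$, where $f_A$ fixes the crosses and sends each elbow to the previous elbow. Put $\rho(j) = j-1$. If $a < b$ are consecutive elbows, then $f_A\rho^{-1}$ acts on $\{a,\ldots,b-1\}$ as $s_as_{a+1}\cdots s_{b-2}$. So $f_A = d_{A-1}^{-1}\rho$. Since $\rho\, d_B\, \rho^{-1} = d_{B-1}$, we get
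\begin{equation} \label{top}
t = (d_{A_m-m}\cdots d_{A_1-1})^{-1}\rho^m.
\end{equation}
Row $i$ reverses the left-to-right order of exactly those pairs of pipes that meet at its crosses. Thus each element of $A_i$ raises the length by one if the left label is the smaller, and lowers it by one otherwise. So the tiling is reduced if and only if $\ell(t) = \sum_i |A_i|$. Therefore the total weight is $\tF_w(x_m,\ldots,x_1)$, and (L1) finishes the proof.
\end{proof}

Like the cores in \cite{Kon}, the labels are unbounded. We keep only their relative positions.

\begin{definition} \label{defrank}
For a reduced tiling, let $b_{ij}$ be the label on the right edge of the cell $(i,j)$. The \emph{rank table} of the tiling has the entries
$$r_{ij} = |\{i' \in [m] \colon b_{i'j} \geq b_{ij}\}|.$$
Its column $r_j = r_{1j}\cdots r_{mj}$ is a permutation in $S_m$, and $r_{j+n} = r_j$.
\end{definition}

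The rule for passing from one column to the next is recorded in a matrix. For $\sigma' \in S_m$ and $0 \leq p \leq m$, let $\sigma'[p] \in S_{m+1}$ be the permutation whose last letter is $p+1$ and whose first $m$ letters have the relative order of $\sigma'$. For $0 \leq c \leq m$, define the $S_m \times S_m$ matrix $M_c$ by
$$M_c(\sigma,\sigma') = \prod_{i \in I} x_i \qquad \text{if } \sigma'[m-c] = (1\times\sigma)s_I \text{ and } \ell(\sigma'[m-c]) = \ell(\sigma) + |I|.$$
There is at most one such $I \subseteq [m]$; if there is none, the entry is $0$. Put $M_c = 0$ for $c > m$. For $m = 2$, these are the matrices of Example \ref{ex2}.

\begin{theorem} \label{trace}
If $(c_1,\ldots,c_n)$ is the code of $w^{-1}$, then
$$\tF_w(x_1,\ldots,x_m) = \tr(M_{c_1}M_{c_2}\cdots M_{c_n}).$$
\end{theorem}

The proof, given in Section \ref{proofs}, shows that the nonzero terms of the trace are exactly the rank tables.

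\begin{example} \label{extable}
Take $n = 3$, $m = 2$, $A_1 = \{2\}$, and $A_2 = \{1\}$, so that $w = s_2s_1$. In columns $1,2,3$, with row $1$ at the bottom, the labels $b_{ij}$ and the ranks $r_{ij}$ are
$$\begin{matrix} -2 & 2 & 1 \\ \phantom{-}1 & 1 & 3 \end{matrix} \qquad \text{and} \qquad \begin{matrix} 2 & 1 & 2 \\ 1 & 2 & 1 \end{matrix}\,.$$
The values of $t$ in these columns are $0,-2,2$, with code $1,0,1$. The corresponding term of the trace is $M_1(12,12)\,M_0(12,21)\,M_1(21,12) = x_2 \cdot x_1 \cdot 1$, which is the weight of the tiling.
\end{example}

For dual $k$-Schur functions, the numbers that drive the recursion are the column lengths of the partition, and no cores are involved.

\begin{corollary} \label{dual}
For a $k$-bounded partition $\lambda$, we have $\tF^{(k)}_\lambda(x_1,\ldots,x_m) = \tr(M_0M_{\lambda'_k}\cdots M_{\lambda'_1})$.
\end{corollary}
\begin{proof}
The element $v \in \tS_n$ with code $(0,\lambda'_k,\ldots,\lambda'_1)$ is Grassmannian, and so is its image $v^*$ under the automorphism $s_j \mapsto s_{-j}$. This automorphism sends $d_A^{-1}$ to $d_{-A}$, so $\tF_{v^{-1}} = \tF_{v^*}$ by (L1). By (L2) and (L3), this function is $\tF^{(k)}_\lambda$. Now apply Theorem \ref{trace} to $w = v^{-1}$.
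\end{proof}

\section{Computing the reflected polynomial} \label{reflect}

Let $\mathcal F$ be the vector space of functions $S_m \to \mathbb Q(x_1,\ldots,x_m)$. Define elements of $\mathcal F$ by
$$\xi_j(\pi) = x_{\pi(j)}, \qquad \omega_j = \xi_1\cdots\xi_j, \qquad \omega_0 = 1,$$
and identify a function with the operator of multiplication by it. Note that $\omega_m$ is the constant $X = x_1\cdots x_m$. For $1 \leq j < m$, define operators on $\mathcal F$ by
$$(\partial_j f)(\pi) = \frac{f(\pi) - f(\pi s_j)}{\xi_j(\pi) - \xi_{j+1}(\pi)}, \qquad D_j = \partial_j \circ \xi_j, \qquad E_j = -\partial_j \circ \xi_{j+1}.$$
The operator $\partial_j$ commutes with every function that is invariant under $\pi \mapsto \pi s_j$. By (S3), the functions $\phi_\sigma(\pi) = \Sch_\sigma(x;x_{\pi(1)},\ldots,x_{\pi(m)})$, $\sigma \in S_m$, form a basis of $\mathcal F$.

\begin{proposition} \label{operator}
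Let $0 \leq c \leq m$ and $p = m-c$. Then $M_c$ is the matrix, in the basis $(\phi_\sigma)$, of
$$T_c = \xi_{p+1}\cdots\xi_m\, E_{p-1}\cdots E_1.$$
That is, $T_c\phi_{\sigma'} = \sum_\sigma M_c(\sigma,\sigma')\phi_\sigma$. For $p \leq 1$, the product of the $E_j$ is empty.
\end{proposition}
\begin{proof}
Put $P(y) = \prod_{i=1}^m (x_i - y)$. The letter $1$ comes last in $\sigma'[0]$, so the only term of (S1) for $\tau = \sigma'[0]$ has $I = [m]$ and $\sigma = \sigma'$. Also, $\sigma'[j] = s_j\,\sigma'[j-1]$ is shorter than $\sigma'[j-1]$. Hence (S2) gives
\begin{equation} \label{delta}
\Sch_{\sigma'[p]} = \Delta_p\cdots\Delta_1 \big(P(y_0)\,\Sch_{\sigma'}(x;y_1,\ldots,y_m)\big).
\end{equation}
For a polynomial $G$ in $x$ and $y$, let $G| \in \mathcal F$ be the function obtained by substituting $y_0 = 0$ and $y_j = \xi_j$ for $j \geq 1$. By (S1), the left-hand side of \eqref{delta} turns into $\sum_\sigma M_c(\sigma,\sigma')\phi_\sigma$.

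If $p = 0$, the right-hand side turns into $X\phi_{\sigma'} = T_m\phi_{\sigma'}$. Let $p \geq 1$. Since $P(\xi_1) = 0$, we have
$$\Delta_1\big(P(y_0)\,\Sch_{\sigma'}(x;y_1,\ldots,y_m)\big)\big| = \frac{X\phi_{\sigma'}}{\xi_1} = \xi_2\cdots\xi_m\,\phi_{\sigma'}.$$
Moreover, $(\Delta_{j+1}G)| = -\partial_j(G|)$ for $j \geq 1$. So the right-hand side of \eqref{delta} turns into
$$(-\partial_{p-1})\cdots(-\partial_1)(\xi_2\cdots\xi_m\,\phi_{\sigma'}).$$
This equals $T_c\phi_{\sigma'}$, because $\xi_{j+1}$ commutes with $\partial_1,\ldots,\partial_{j-1}$.
\end{proof}

\begin{example}
For $m = 2$, we have $\phi_{12} = 1$, $\phi_{21} = x_1 - \xi_1$, and $T_1 = \xi_2$. Then $T_1\phi_{12} = x_2\phi_{12} + \phi_{21}$ and $T_1\phi_{21} = x_1\phi_{21}$, which are the columns of $M_1$ in Example \ref{ex2}.
\end{example}

\begin{remark}
The $D_j$ and $E_j$ are Demazure operators for two opposite Borel subgroups. Theorem \ref{trace} and Proposition \ref{operator} together are thus a periodic analogue of Magyar's formula for Schubert polynomials \cite{Mag}, with a trace in place of evaluation at the constant function $1$.
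\end{remark}

Let $\iota$ be the field automorphism $x_i \mapsto 1/x_i$. We apply it to an operator on $\mathcal F$ by applying it to the matrix entries in the basis of indicator functions. This respects products and traces. Define
$$U_0 = 1, \qquad U_p = \omega_p\,\omega_{p-1}\,\partial_{p-1}\cdots\partial_1 \quad (1 \leq p \leq m), \qquad \Omega = \omega_1\cdots\omega_{m-1}.$$

\begin{lemma} \label{conj}
For $0 \leq c \leq m$, we have $X\,\iota(T_c) = \Omega^{-1}\, U_{m-c}\, \Omega$.
\end{lemma}
\begin{proof}
Put $p = m-c$. We have $\iota(\xi_j) = \xi_j^{-1}$, and a comparison of
$$(E_jf)(\pi) = \frac{\xi_{j+1}(\pi) f(\pi) - \xi_j(\pi) f(\pi s_j)}{\xi_{j+1}(\pi) - \xi_j(\pi)}, \qquad (D_jf)(\pi) = \frac{\xi_j(\pi) f(\pi) - \xi_{j+1}(\pi) f(\pi s_j)}{\xi_j(\pi) - \xi_{j+1}(\pi)}$$
shows that $\iota(E_j) = D_j$. Hence $X\,\iota(T_c) = \omega_p D_{p-1}\cdots D_1$. The monomial $\xi_j\Omega^{-1}$ has equal exponents at $\xi_j$ and $\xi_{j+1}$, so it commutes with $\partial_j$. Therefore $\Omega D_j \Omega^{-1} = \xi_j\partial_j$. Finally, $\xi_j$ commutes with $\partial_i$ for $i > j$, so for $p \geq 1$
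$$(\xi_{p-1}\partial_{p-1})\cdots(\xi_1\partial_1) = \omega_{p-1}\,\partial_{p-1}\cdots\partial_1. \qedhere$$
\end{proof}

Combining Theorem \ref{trace}, Proposition \ref{operator}, and Lemma \ref{conj}, we obtain the following.

\begin{theorem} \label{reflection}
If the code $(c_1,\ldots,c_n)$ of $w^{-1}$ has all entries at most $m$, then
$$X^n\, \tF_w(1/x_1,\ldots,1/x_m) = \tr(U_{m-c_1}\cdots U_{m-c_n}).$$
\end{theorem}

\begin{example}
For $n = m = 2$ and the code $(1,0)$, we have $\tF_w = x_1+x_2$. The operator $U_1U_2 = X\xi_1^2\partial_1$ has rank one, and its trace is $X\,\partial_1(\xi_1^2) = X(x_1+x_2) = X^2(1/x_1 + 1/x_2)$.
\end{example}

The point of the theorem is that no $\omega_j$ occurs with a negative exponent. This allows us to read the trace geometrically.

\section{The Lorentzian property} \label{lorentz}

Let the diagonal torus $T$ act on $V = \C^m$ with weights $x_1,\ldots,x_m$. A $T$-stable closed subvariety $Y$ of $V^J = V \oplus \cdots \oplus V$ has a class $[Y] \in H_T^*(V^J) = \Z[x_1,\ldots,x_m]$. We use \cite{AF} as a reference for equivariant cohomology. The first lemma is the argument of \cite{HMMS}.

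\begin{lemma} \label{volume}
Let $f$ be a polynomial and $\gamma \in \N^m$. Suppose that $x^\gamma f(1/x_1,\ldots,1/x_m) = g\,[Y]$, where $g \geq 0$ and $Y \subseteq V^J$ is closed, irreducible, and $T$-stable. Then $\Nor(f)$ is Lorentzian.
\end{lemma}
\begin{proof}
Choose an integer $D \geq \max(J,\gamma_1,\ldots,\gamma_m)$. The variety $Y \times V^{D+1-J}$ has the same class as $Y$ and lies in $V^{D+1} = (\C^{D+1})^m$, where $T$ scales the $m$ blocks separately. It meets the open set on which every block is nonzero. Its quotient there is an irreducible subvariety $\overline Y$ of $(\PP^D)^m$. The class of $\overline Y$ is obtained from $[Y]$ by replacing $x_i$ with the hyperplane class $h_i$.

So for $|\beta| = d = \dim \overline Y$, the number $g\int_{\overline Y} h^\beta$ is the coefficient of $X^Dx^{-\beta}$ in $g[Y]$. This is the coefficient of $x^\beta$ in $x^\kappa f$, where $\kappa_i = D - \gamma_i$. Hence
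$$\frac{g}{d!}\int_{\overline Y}(x_1h_1 + \cdots + x_mh_m)^d = \Nor(x^\kappa f),$$
which is Lorentzian by (B2). Differentiating $\kappa_i$ times with respect to each $x_i$ gives $\Nor(f)$, and (B1) applies.
\end{proof}

Let $\Fl$ be the variety of flags $V = F^0 \supset F^1 \supset \cdots \supset F^m = 0$. Its $T$-fixed points are indexed by $\pi \in S_m$, with $F^j$ spanned by $e_{\pi(j+1)},\ldots,e_{\pi(m)}$. At this point the bundle $V/F^j$ has Euler class $\omega_j(\pi)$, and the projective line obtained by varying $F^j$ has tangent weight $\alpha_j(\pi)$, where $\alpha_j = \xi_j - \xi_{j+1}$.

\medskip

Fix a word $i_1,\ldots,i_L$ in $[m-1]$. Let $\mathcal B$ be the variety of sequences $(F_0,\ldots,F_L)$ of flags in which $F_a^j = F_{a-1}^j$ for all $j \neq i_a$. It is a tower of $\PP^1$-bundles over $\Fl$. Its fixed points are the \emph{galleries}, that is, the sequences $(\pi_0,\ldots,\pi_L)$ with $\pi_a \in \{\pi_{a-1},\pi_{a-1}s_{i_a}\}$. Choose $\theta \in T$ with distinct diagonal entries, and put
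$$Z = \{(F_0,\ldots,F_L) \in \mathcal B \colon F_L = \theta F_0\}.$$
This is a Bott--Samelson model of one of the varieties that Lusztig \cite{Lus} used to construct character sheaves. We need the following facts about it, which are proved in Section \ref{proofs}.

\begin{lemma} \label{smooth}
The variety $Z$ is smooth, projective, and $T$-stable. Its fixed points are the galleries with $\pi_L = \pi_0$, and its tangent weights at such a point are $\alpha_{i_1}(\pi_1),\ldots,\alpha_{i_L}(\pi_L)$. If every element of $[m-1]$ occurs in the word, then $Z$ is connected.
\end{lemma}

\begin{proposition} \label{class}
Suppose that every element of $[m-1]$ occurs in the word, and let $\Omega_0,\ldots,\Omega_L$ be monomials in $\omega_1,\ldots,\omega_m$. Then
$$\tr(\Omega_0\,\partial_{i_1}\,\Omega_1\cdots\partial_{i_L}\,\Omega_L) = g\,[Y]$$
for some $g \in \N$ and some closed, irreducible, $T$-stable subvariety $Y$ of some $V^J$.
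\end{proposition}
\begin{proof}
We have $(\partial_jf)(\pi) = \sum_{\pi'} f(\pi')/\alpha_j(\pi')$, where $\pi'$ ranges over $\pi$ and $\pi s_j$. So the trace is the sum of
\begin{equation} \label{local}
\frac{\Omega_0(\pi_0)\,\Omega_1(\pi_1)\cdots\Omega_L(\pi_L)}{\alpha_{i_1}(\pi_1)\cdots\alpha_{i_L}(\pi_L)}
\end{equation}
over all galleries with $\pi_L = \pi_0$. Let $\mathcal Q$ be the bundle on $Z$ with one summand $V/F_a^j$ for each factor $\omega_j$ of each $\Omega_a$, and let $J$ be the number of summands. By Lemma \ref{smooth} and the localization formula, the sum equals $\int_Z e^T(\mathcal Q)$.

The bundle $\mathcal Q$ is a quotient of the trivial bundle with fiber $V^J$. Let $W \subseteq Z \times V^J$ be the total space of the kernel. It has class $e^T(\mathcal Q)$, and it is irreducible because $Z$ is smooth and connected. The projection $W \to V^J$ is proper, so its image $Y$ is closed, irreducible, and $T$-stable. The pushforward of $[W]$ is $\int_Z e^T(\mathcal Q)$. It is also $g[Y]$, where $g$ is the degree of $W \to Y$ if $\dim W = \dim Y$, and $g = 0$ otherwise.
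\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(c_1,\ldots,c_n)$ be the code of $w^{-1}$. If some $c_j > m$, the polynomial is zero by Theorem \ref{trace}. Otherwise Theorem \ref{reflection} applies. Some $c_j$ is $0$, so the product $U_{m-c_1}\cdots U_{m-c_n}$ has a factor $U_m$, which involves all of $\partial_1,\ldots,\partial_{m-1}$. By Proposition \ref{class}, the reflection $X^n\tF_w(1/x_1,\ldots,1/x_m)$ has the form $g[Y]$. Now use Lemma \ref{volume}. The special cases follow from (L3) and (L4).
\end{proof}

\section{An application: weak and quantum Kostka numbers} \label{application}

In this section, a coefficient indexed by a vector with a negative entry is zero.

\begin{corollary} \label{kostka}
For every $k$-bounded partition $\lambda$, every $\mu \in \N^m$, and all $i,j \in [m]$,
$$\big(K^{(k)}_{\lambda\mu}\big)^2 \geq K^{(k)}_{\lambda,\,\mu+e_i-e_j}\, K^{(k)}_{\lambda,\,\mu-e_i+e_j}.$$
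\end{corollary}
\begin{proof}
Apply (B3) to $\tF^{(k)}_\lambda$.
\end{proof}

In the language of \cite{Kon}, the number $K^{(k)}_{\lambda\mu}$ counts the ways of building $\lambda$ from column sets $S_1,\ldots,S_m$ of sizes $\mu_1,\ldots,\mu_m$, subject to \eqref{strip} at every step. For large $k$, the corollary becomes the inequality of \cite{HMMS} for ordinary Kostka numbers.

\medskip

Now consider the quantum cohomology ring of the Grassmannian of $r$-planes in $\C^n$, with Schubert classes $\sigma_\lambda$ and with $\sigma_a = 0$ for $a > n-r$. Fix $\lambda$, $\nu$, and $d$. The \emph{quantum Kostka number} $K_\mu$ is the coefficient of $q^d\sigma_\lambda$ in $\sigma_\nu * \sigma_{\mu_1} * \cdots * \sigma_{\mu_m}$.

\begin{corollary}
The polynomial $\sum_\mu K_\mu x^\mu/\mu!$ is Lorentzian, and $K_\mu^2 \geq K_{\mu+e_i-e_j}K_{\mu-e_i+e_j}$.
\end{corollary}
\begin{proof}
By \cite{Pos}, the sum $\sum_\mu K_\mu x^\mu$ is the cylindric skew Schur polynomial of shape $\lambda/d/\nu$. Apply Theorem \ref{main} and (B3).
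\end{proof}

Since our proof does not use \cite{WZZ}, it also gives a second proof of the M-convexity theorems there.

\section{Further remarks and open problems} \label{further}

\subsection{Schubert polynomials}

The method also works when the table is not periodic. The statement below was conjectured in \cite{HMMS}. The non-affine conjectures of that paper have attracted much attention, and we claim no priority for this one, or for the non-affine special cases of Theorem \ref{main}. We include it because it needs little extra work.

\begin{proposition}
For every $w \in S_n$, the normalized Schubert polynomial $\Nor(\Sch_w(x_1,\ldots,x_n))$ is Lorentzian.
\end{proposition}
\begin{proof}
Take $m = n$, let $(c_1,\ldots,c_n)$ be the code of $w^{-1}$, and put $f = \Sch_w(x_n,\ldots,x_1)$. Draw the reduced pipe dreams \cite{BerBil} of $w$ in an $n \times n$ square. Label the pipes entering from the left by $1,\ldots,n$, from top to bottom, and those entering from below by $n+1,\ldots,2n$, from left to right. Such a pipe dream is characterized by three conditions: the left label is the smaller one at every cross, the pipe ending in column $j$ exceeds exactly $c_j$ of the pipes that leave this column to the right, and the ranks on the right side of the square form the identity permutation. The ranks on the left side also form the identity. By the analysis of one column in the proof of Theorem \ref{trace}, $f$ is the $(\id,\id)$ entry of $M_{c_1}\cdots M_{c_n}$.

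Since $\phi_\id = 1$ and $\phi_\sigma(\id) = 0$ for $\sigma \neq \id$, we get $f = (T_{c_1}\cdots T_{c_n}1)(\id)$. By Lemma \ref{conj},
$$\Omega(\id)\,X^n f(1/x_1,\ldots,1/x_n) = (U_{n-c_1}\cdots U_{n-c_n}\,\Omega)(\id).$$
The right-hand side is a sum of terms \eqref{local} over all galleries with $\pi_0 = \id$. The proof of Proposition \ref{class} applies with $Z$ replaced by the fiber of $\mathcal B$ over $F_0 = \id$, which is a tower of $\PP^1$-bundles. Lemma \ref{volume} finishes the proof.
\end{proof}

\subsection{Injections and equality}

Although Corollary \ref{kostka} is a statement about sequences of sets, our proof passes through the Hodge index theorem, which underlies (B2).

\begin{problem}
Prove Corollary \ref{kostka} by an injection described in terms of residue tables or rank tables, and determine when equality holds.
\end{problem}

\subsection{$K$-theory}

Allowing nonreduced factorizations leads to the affine stable Grothendieck polynomials of \cite{Lam06}.

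\begin{problem}
Decide whether the homogeneous components of affine stable Grothendieck polynomials are, up to sign, Lorentzian after normalization.
\end{problem}

\section{Proofs} \label{proofs}

It remains to prove Theorem \ref{trace} and Lemma \ref{smooth}.

\begin{proof}[Proof of Theorem \ref{trace}]
We begin with a single column of a tiling, with crosses in the rows indexed by $I \subseteq [m]$. One pipe enters it from below and $m$ pipes enter from the left. Suppose that these pipes are totally ordered, with the one from below the largest, and name them by their ranks, the largest having rank $1$. Listing first the pipe from below and then the pipes in rows $1,\ldots,m$ gives a word $1\times\sigma$.

Process the rows from the bottom up. Before row $i$, positions $i$ and $i+1$ of the word hold the pipes that enter the cell in row $i$ from below and from the left, respectively. After row $i$, they are to hold the pipes that leave this cell to the right and at the top, respectively. So an elbow leaves the word unchanged, and a cross multiplies it on the right by $s_i$. At a cross, the pipe from the left is the smaller one exactly when this multiplication increases the length.

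The final word is $(1\times\sigma)s_I$. It equals $\sigma'[m-c]$, where $\sigma'$ records the ranks of the pipes leaving to the right, and $c$ of these pipes are smaller than the pipe leaving at the top. Thus $M_c(\sigma,\sigma')$ is the weight of the unique column that has these data and in which the left pipe is the smaller one at every cross. It is $0$ if there is no such column.

\medskip

Put $\gamma_j = c_{j-m}(w^{-1})$ for $j \in \Z$. By cyclic invariance, the trace in the theorem is the sum of
\begin{equation} \label{term}
M_{\gamma_1}(\sigma^0,\sigma^1)\,M_{\gamma_2}(\sigma^1,\sigma^2)\cdots M_{\gamma_n}(\sigma^{n-1},\sigma^n)
\end{equation}
over all $n$-periodic sequences $(\sigma^j)_{j \in \Z}$ in $S_m$. We match the nonzero terms with the tilings of Lemma \ref{tilings}.

Take such a tiling, and order the pipes by their labels. The pipe that enters column $j$ from below has label $j$, and is larger than those entering from the left. In particular, $t(j) \leq j$. A pipe that ends to the right of column $j$ either leaves this column to the right, or has a label greater than $j$. So exactly $c_j(t) = \gamma_j$ of the pipes that leave column $j$ to the right are smaller than $t(j)$. By the above, the term \eqref{term} with $\sigma^j = r_j$ is the weight of the tiling, and the rank table determines the tiling.

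Conversely, take a nonzero term \eqref{term}. It determines a periodic tiling, together with an order on the pipes that meet each column. These orders are compatible: two pipes keep their relative order from one column to the next, and a pipe entering from below is larger than all the pipes present.

We claim that every row has an elbow. If row $i$ has none, some pipe stays in it forever. On the right side of column $j$ there are $m - \sigma^j(i)$ pipes smaller than this one. This number is periodic in $j$, and it never increases, since each new pipe is larger. But $\gamma_j = 0$ for some $j$. In that column the smallest pipe leaves at the top, so the number decreases, which is a contradiction.

So every pipe has a label. Of two pipes that meet the same column, the one that started later was the larger when it entered. Hence our orders agree with the order of labels. It follows that the tiling is reduced, that $r_j = \sigma^j$, and, as before, that $c_j(t) = \gamma_j$. By \eqref{top}, the bijection $t\rho^{-m}$ lies in $\tS_n$. It has the same code as $w^{-1}$, so it equals $w^{-1}$, and the tiling is one of those in Lemma \ref{tilings}.
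\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
The variety $Z$ is the preimage of the diagonal under the map $\Psi \colon \mathcal B \to \Fl \times \Fl$ that sends a sequence to $(\theta F_0,F_L)$. This map is $T$-equivariant, so $Z$ is projective and $T$-stable. Since $\theta$ fixes every coordinate flag, the fixed points of $Z$ are the galleries with $\pi_L = \pi_0$.

Let $z$ be such a point, and let $\mathcal T$ be the tangent space of $\Fl$ at $\pi_0$. The component of $d\Psi$ normal to the diagonal is the $T$-equivariant map
$$T_z\mathcal B \to \mathcal T, \qquad v \mapsto dF_L(v) - \theta \cdot dF_0(v).$$
The group $GL_m$ acts on $\mathcal B$. If $v$ is induced by an element of its Lie algebra, then $dF_0(v) = dF_L(v)$, and this common value can be any vector $u \in \mathcal T$. The image of $v$ is then $(1-\theta)u$. The eigenvalues of $\theta$ on $\mathcal T$ are ratios of distinct diagonal entries, so $1 - \theta$ is invertible. Hence $\Psi$ is transverse to the diagonal at $z$.

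The points of $Z$ at which transversality fails form a closed $T$-stable set without fixed points. By Borel's fixed point theorem, this set is empty, and $Z$ is smooth. The weights of $T_z\mathcal B$ are those of $\mathcal T$ together with $\alpha_{i_1}(\pi_1),\ldots,\alpha_{i_L}(\pi_L)$. Removing the weights of $\mathcal T$ leaves the weights of $T_zZ$.

\medskip

For connectedness, restrict to a one-parameter subgroup of $T$ whose weights on $V$ satisfy $x_1 > \cdots > x_m$. It has the same fixed points on $Z$ as $T$. By the Bia{\l}ynicki-Birula decomposition \cite{Bia}, every component of $Z$ contains a fixed point at which all tangent weights are positive. At such a point, $\pi_a(i_a) < \pi_a(i_a+1)$ for all $a$. So for each $a$, either $\pi_a = \pi_{a-1}$ or $\ell(\pi_a) < \ell(\pi_{a-1})$. Since $\pi_L = \pi_0$, all the $\pi_a$ are equal. This common permutation has an ascent at every letter of the word, and hence it is the identity. There is thus only one such point, and $Z$ has only one component.
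\end{proof}

\end{document}
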